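\documentclass{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\RPT}{\mathbf{RPT}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\AS}{\mathbf{AS}}
\newcommand{\EHA}{\textup{E-HA}^\omega}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Anti-Specker spaces and extensional realizability]{Products of
anti-Specker spaces, the Riemann Permutation Theorem and extensional
realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the extensional realizability model over Kleene's second model
$K_2$ realizes that countable products of anti-Specker spaces are
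anti-Specker, for all metric spaces in the model. Normann asked if closure
under products can be derived from principles such as the fan theorem and bar
recursion. We prove that bar induction suffices for complete separable spaces,
and that these principles, even with the axiom of choice, do not suffice in
general. We also prove that the Riemann Permutation Theorem is constructively
equivalent to the statement that partially Cauchy sequences are Cauchy, that it
is realized over Kleene's first model, and that it neither implies nor follows
from the closure under products.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Discussion}
Ishihara's principle BD-$\N$ \cite{Ishihara} says that a sequence $\{a_n\}$ of
natural numbers is bounded provided that, for every $f:\N\to\N$, we have
$a_{f(k)}<k$ for all large $k$. It holds in classical, intuitionistic and
recursive mathematics, but it has no constructive proof. Three of its
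consequences have received particular attention: the Riemann Permutation
Theorem $\RPT$ \cite{BBDS}, the statement $\PC$ that partially Cauchy sequences
are Cauchy (Richman, unpublished), and the statement $\AS_\times$ that a
product of two anti-Specker spaces is anti-Specker \cite{Bridges}.

Lubarsky \cite{Lubarsky} and Lubarsky and Diener \cite{LD} showed that all
three hold in a topological model where BD-$\N$ fails, and that none of them is
provable in IZF. In \cite{LD} it is left open which implications hold between
the three, with or without countable choice. It is also reported there that
attempts to decide $\RPT$ in extensional realizability over Kleene's first
model $K_1$ had failed. Diener \cite{Diener} later derived $\RPT$ from the
statement that almost Cauchy sequences in metric spaces are Cauchy, a close
relative of $\PC$.

Normann \cite{Normann} studied the extensional realizability model over $K_2$.
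He proved, by two related arguments, that neither $\PC$ nor $\RPT$ is realized.
He also constructed a realizer for the product of two anti-Specker spaces whose
points are presented by elements of $\N^\N$. This does not cover all metric
spaces of the model, since membership in a space may have realizers of any
type. His paper ends with the question whether $\AS_\times$ can be proved from
principles known to be realized in the model, such as the fan theorem and bar
recursion. The counterexample to $\AS_\times$ in \cite{LD} does not settle
this. It rests on connectedness, and neither choice nor bar induction is
claimed for it.

We extend Normann's product theorem to all spaces and to countably many
factors, and we answer these questions. Theorems \ref{thm.equiv} and
\ref{thm.bar} have constructive proofs. When we reason about models we use
classical set theory.

\subsection{Main Results}
Our results are the following.
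\begin{enumerate}
\item The extensional model over $K_2$ realizes that every countable product of
anti-Specker spaces is anti-Specker. One realizer works for all metric spaces
in the model (Theorem \ref{thm.tych}).
\item Given countable choice, $\RPT$ and $\PC$ are equivalent (Theorem
\ref{thm.equiv}). Both are realized in the extensional model over $K_1$
(Theorem \ref{thm.K1}).
\item Bar induction and countable choice prove that a countable product of
complete separable anti-Specker spaces is anti-Specker (Theorem \ref{thm.bar}).
\item Completeness cannot be dropped. Even for separable subspaces of $2^\N$,
$\AS_\times$ does not follow from the axiom of choice, the fan theorem, bar
induction, bar recursion, Markov's principle and uniform continuity taken
together. Nor does it follow from $\RPT$ (Theorem \ref{thm.neg}).
\end{enumerate}
Thus the three statements amount to two, and neither of these implies the other
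(Corollary \ref{cor.indep}).

\subsection{Outline}
\begin{itemize}
\item[-] Section \ref{sec.back} describes the models and the principles
involved.
\item[-] Section \ref{sec.prod} proves result 1, and Section \ref{sec.rpt}
proves result 2.
\item[-] Section \ref{sec.bar} proves results 3 and 4, the latter by means of a
sheaf model. Section \ref{sec.concl} sums up and lists what remains open.
\end{itemize}

\section{Background}\label{sec.back}
\subsection{Kleene's models}
We identify finite sequences with their numbers. We write $\bar f(n)$ for
$\langle f(0),\dots,f(n-1)\rangle$, $\sqsubseteq$ for the initial segment
relation, and $[\sigma]$ for the set of $f\in\N^\N$ extending $\sigma$. For
$f,g\in\N^\N$, the number $f*g$ is $f(\bar g(n))-1$ for the least $n$ with
$f(\bar g(n))>0$. The application of $K_2$ is
$f\bullet g=\lambda k.f*\langle k,g\rangle$, when this is total. Finite and
infinite sequences of functions are coded as functions in such a way that
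convergence is coordinatewise.

\begin{defi}
A \emph{named set} is a set $X$ with a surjection $\nu:V\to X$, where
$V\subseteq\N^\N$. An element $a\in V$ is a \emph{name} of $\nu(a)$, and $X$
carries the quotient topology. A function $\phi$ between named sets has the
name $f$ if $f\bullet a$ is a name of $\phi(x)$ whenever $a$ is a name of $x$.
When the values are natural numbers we use $f*a$ instead.
\end{defi}

Finite and countable products are named by sequences of names. The set $\Q$ is
treated as a discrete copy of $\N$. We need three standard facts.
\begin{itemize}
\item[-] The value $f*g$, and each value of $f\bullet g$, depends only on
finite parts of $f$ and $g$.
\item[-] A function from a named set to $\N$ has a name if and only if it is
continuous.
\item[-] Every named set is Lindel\"of, being a continuous image of a subset of
$\N^\N$.
\end{itemize}

In the \emph{extensional model over $K_2$}, each formula is interpreted as a
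named set of realizers. A true equation has one realizer and a false one has
none. The connectives $\wedge,\vee,\to$ are interpreted by products, disjoint
sums and sets of functions with names, and $\forall,\exists$ by dependent
products and sums. In particular, the value of a realizer of an implication may
depend on its argument, but not on the name used for the argument. See
\cite{LS,Normann}.

The \emph{extensional model over $K_1$} is defined in the same way, with
numbers as names and partial recursive application in place of $\bullet$. Both
are models of extensional Heyting arithmetic in all finite types, $\EHA$, with
the axiom of choice.

\subsection{Some principles}
AC is the axiom of choice for all finite types, DC is dependent choice, and MP
is Markov's principle. FAN is the fan theorem for arbitrary bars. UC says that
all functions $2^\N\to\N$ are uniformly continuous.

A set $P$ of finite sequences from $A$ is a \emph{bar} if each $\alpha\in A^\N$
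has an initial segment in $P$, and it is \emph{monotone} if it is closed under
extensions. A set $Q$ is \emph{inductive} if $s\in Q$ whenever $sa\in Q$ for
all $a\in A$. \emph{Bar induction} BI$_A$ says that an inductive set containing
a monotone bar contains the empty sequence. BI$_\N$ implies FAN, see \cite{TvD}.

Finally, BR asserts the existence, at all finite types, of Spector's bar
recursors \cite{Spector}:
\[
\Phi(s)=\begin{cases}
G(s)&\text{if }Y(\hat s)<lh(s),\\
H(s,\lambda a.\Phi(sa))&\text{otherwise.}
\end{cases}
\]
Here $Y,G,H$ are parameters and $\hat s$ is $s$ continued by zeros.

\subsection{Rearrangements and partially Cauchy sequences}
$\RPT$ says that a series of reals converges absolutely if all its
rearrangements converge. A sequence $\{x_n\}$ in a metric space is
\emph{partially Cauchy} if
\[
\lim_{n\to\infty}\diam\{x_n,\dots,x_{f(n)}\}=0
\qquad\text{for every }f\geq id.
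\]
$\PC$ says that every partially Cauchy sequence of rationals is Cauchy. We will
use the following result.

\begin{thm}[{\cite[Sections 4.2 and 5]{Normann}}]\label{thm.normann}
The extensional model over $K_2$ does not realize $\PC$. It realizes
\textup{DC}, \textup{FAN} and \textup{BI}$_\N$.
\end{thm}

\subsection{Anti-Specker spaces}
As in \cite{Normann}, the metrics in this context are bounded by $1$. We let
$\star$ be a new point at distance $1$ from all others.

\begin{defi}
A sequence $z$ from $X\cup\{\star\}$ \emph{avoids} $x\in X$ if there is an $N$
such that $d(x,z_n)\geq 2^{-N}$ for all $n\geq N$. The space $X$ is
\emph{anti-Specker} if every sequence that avoids all points of $X$ is
eventually $\star$.
\end{defi}

A countable product has the metric $d(x,y)=\sup_i2^{-i}d_i(x_i,y_i)$. Finite
products are included, up to uniform equivalence, by taking the remaining
factors to be singletons. Over $\EHA$ we read $\AS_\times$ as a scheme, with one
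instance for each pair of metric spaces definable with parameters.

\begin{defi}
A \emph{metric space in the model} over $K_2$ is a named set $X$ with a
pseudometric $d:X^2\to[0,1]$ and a function $\hat d:X^2\to\Q^\N$ that has a
name and satisfies
\[
|\hat d(x,y)(k)-d(x,y)|\leq 2^{-k}.
\]
\end{defi}

An element of $X$ should be thought of as a point together with a realizer of
its membership in the space. This is why distinct elements may have distance
$0$. For instance, $\{a\in2^\N\mid\varphi(a)\}$ is interpreted as the set of
pairs of an $a$ and a realizer of $\varphi(a)$.

A sequence $z$ from $X\cup\{\star\}$ is named by a sequence of functions. The
$n$-th of them is constant zero if $z_n=\star$, and otherwise it is $1$
followed by a name of $z_n$. Unwinding the definitions, we find:
\begin{itemize}
\item[-] A realizer of the fact that $z$ avoids all points is a continuous
$H:X\to\N$ such that $d(x,z_n)\geq2^{-H(x)}$ whenever $n\geq H(x)$. We call $H$
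an \emph{avoidance function} for $z$.
\item[-] An \emph{anti-Specker realizer} for $X$ is a functional $M$, with a
name, defined on all such pairs $(z,H)$, such that $z_n=\star$ for all
$n\geq M(z,H)$.
\end{itemize}

\begin{rem}
The spaces of \cite{Normann} are those where $X$ is a subset of $\N^\N$ and
each element is its own name. Then $M$ accepts any continuous function of the
names, and this is used there to extract finite coverings from $M$. In general
$M$ only accepts functions that agree on all names of an element. This is a
restriction as soon as the realizers of $\varphi$ are functionals of type 2.
\end{rem}

\section{Countable products of anti-Specker spaces}\label{sec.prod}
The realizer we want returns the least number beyond which the given sequence
is $\star$. This number does not depend on any choice of names. So it suffices
to show that it exists and depends continuously on the names of the data. Since
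the spaces vary with the data, we must study convergent sequences of spaces.

\subsection{One factor}\label{sub.one}
In this subsection we fix metric spaces $X^j$ in the model, for
$j\in\N\cup\{\infty\}$, and points $w_j\in X^j$ for finite $j$. Let $V^j$ be the
set of names for $X^j$. Let $\delta^j$ be a name of $\hat d^j$, and $m^j$ a name
of an anti-Specker realizer $M^j$ for $X^j$. We assume that
\[
\delta^j\to\delta^\infty\quad\text{and}\quad m^j\to m^\infty
\]
in $\N^\N$. We allow names as arguments of functions defined on $X^j$. Put
\[
\rho^j(\sigma)=\inf\{d^j(b,w_j)\mid b\in V^j\cap[\sigma]\},
\]
with the value $2$ if $V^j\cap[\sigma]$ is empty. Our last assumption is that
$\rho(\sigma)=\lim_j\rho^j(\sigma)$ exists for every $\sigma$.

\begin{defi}
For $a\in V^\infty$ let $r(a)$ be the limit of the increasing sequence
$\rho(\bar a(n))$. We call $a$ \emph{persistent} if $r(a)\leq1$.
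\end{defi}

If $a$ is not persistent, it has an initial segment $\sigma$ such that
$V^j\cap[\sigma]$ is empty for all large $j$. The convergence of $\delta^j$ will
be used in the following form.
\begin{itemize}
\item[(S)] Given $a,a'\in V^\infty$ and $k$, there are $\sigma\sqsubseteq a$ and
$\sigma'\sqsubseteq a'$ such that, for all large $j$, we have
$\hat d^j(b,b')(k)=\hat d^\infty(a,a')(k)$ whenever $b\in V^j\cap[\sigma]$ and
$b'\in V^j\cap[\sigma']$.
\end{itemize}

\begin{lemma}\label{lem.lift}
If $a$ is persistent, there are $a_j\in V^j$ with $a_j\to a$ and
$d^j(a_j,w_j)\to r(a)$.
\end{lemma}
\begin{proof}
Each $[\bar a(n)]$ meets $V^j$ for all large $j$. Let $a_j\in V^j$ agree with $a$
on an initial segment of the greatest possible length $\leq j$. Then $a_j\to a$.

Given $k$, apply (S) with $a'=a$. For every sufficiently long
$\sigma\sqsubseteq a$ and all large $j$, any two names in $V^j\cap[\sigma]$ have
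distance at most $2^{1-k}$. Hence, for large $j$,
\[
\rho^j(\sigma)\leq d^j(a_j,w_j)\leq\rho^j(\sigma)+2^{1-k}.
\]
Now let $j$, then the length of $\sigma$, and then $k$ tend to infinity.
\end{proof}

We fix such a sequence $\{a_j\}$ for each persistent $a$. The next lemma
provides a substitute for a cluster point of the $w_j$.

\begin{lemma}\label{lem.cluster}
There is an $x\in X^\infty$ such that, for every $\epsilon>0$, every clopen
neighborhood of $x$ contains a point with a name $a$ satisfying
$r(a)<\epsilon$.
\end{lemma}
\begin{proof}
Assume not. Call a clopen subset of $X^\infty$ \emph{dead} if none of its points
has a persistent name. Call it \emph{anchored} if it is of the form
\[
B(p,k)=\{y\in X^\infty\mid\hat d^\infty(y,p)(k)\leq2^{-k}\},
\]
where $p$ is persistent and $r(p)>2^{2-k}$.

Every $x\in X^\infty$ lies in a dead set or in an anchored set. Indeed, by
assumption there are a clopen $C\ni x$ and a $k$ such that $r(a)>2^{2-k}$ for
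all names $a$ of points in $C$. The clopen set
\[
\{y\in C\mid\hat d^\infty(x,y)(k)\leq2^{-k}\}
\]
contains $x$. Either it is dead, or one of its points has a persistent name
$p$, and then $x$ lies in the anchored set $B(p,k)$.

By the Lindel\"of property, $X^\infty$ is covered by sets $C_0,C_1,\dots$, each
given either as an anchored set $B(p^l,k_l)$ or as a dead set. For the dead ones,
which may be empty, we put $k_l=0$. Let $G(y)=k_l$ for the least $l$ with
$y\in C_l$. Then $G$ is continuous, so it is an avoidance function for the
constant sequence $\star$.

We transfer $G$ to $X^j$ for finite $j$. If $C_l$ is given as an anchored set
and $d^j(p^l_j,w_j)>2^{2-k_l}$, let
\[
C_l^j=\{y\in X^j\mid\hat d^j(y,p^l_j)(k_l)\leq2^{-k_l}\}.
\]
In all other cases let $C_l^j$ be empty. Let $G^j(y)=k_l$ for the least $l\leq j$
with $y\in C^j_l$, and let $G^j(y)=j+1$ if there is no such $l$. Each $C^j_l$ is
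clopen, and its points have distance more than $2^{-k_l}$ from $w_j$. Thus $G^j$
is an avoidance function for the sequence $u^j$ that has $w_j$ in position $j$
and $\star$ elsewhere.

Say that $\sigma$ \emph{settles} $v$ if $V^\infty\cap[\sigma]$ is nonempty,
$G=v$ on $V^\infty\cap[\sigma]$, and $G^j=v$ on $V^j\cap[\sigma]$ for all large
$j$.
\medskip

\noindent\emph{Claim.} Every $a\in V^\infty$ has an initial segment that settles
$G(a)$.
\medskip

\noindent\emph{Proof of claim.} The condition on $G$ holds for all long
segments by continuity. If $a$ is not persistent, the condition on $G^j$ is
vacuous for long segments. So let $a$ be persistent, and let $l$ be least with
$\nu(a)\in C_l$. Then $C_l$ is not dead.

Consider the finitely many anchored $C_{l'}$ with $l'\leq l$. By Lemma
\ref{lem.lift} we have $d^j(p^{l'}_j,w_j)>2^{2-k_{l'}}$ for large $j$. By (S),
if $\sigma\sqsubseteq a$ is long and $j$ is large, a name in $V^j\cap[\sigma]$
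names a point of $C^j_{l'}$ exactly when $\nu(a)\in C_{l'}$. The remaining sets
$C^j_{l'}$ with $l'<l$ are empty. So $G^j=k_l$ on $V^j\cap[\sigma]$ for large
$j$, and the claim follows.
\medskip

Let $g(\sigma)=v+1$ if $\sigma$ settles $v$, and $g(\sigma)=0$ if $\sigma$ settles
nothing. By the claim, $g$ is a name of $G$. Applied to $g$ and the name of the
constant sequence $\star$, the function $m^\infty$ returns a number $N$. The
computation uses $g(\sigma)$ only for sequence numbers $\sigma$ below some $L$.

Let $g^j$ agree with $g$ below $L$. For $\sigma\geq L$, let $g^j(\sigma)=v+1$ if
$G^j$ has the constant value $v$ on the nonempty set $V^j\cap[\sigma]$, and let
$g^j(\sigma)=0$ if there is no such $v$. For large $j$, the finitely many
positive values copied from $g$ are correct for $G^j$, so $g^j$ is a name of
$G^j$. Moreover $m^j\to m^\infty$, and any names of the $u^j$ converge to the
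name of the constant sequence $\star$. Hence $M^j(u^j,G^j)=N$ for all large $j$.
But $u^j_j\neq\star$, so $M^j(u^j,G^j)>j$. This is a contradiction.
\end{proof}

\subsection{The product}
\begin{defi}
A \emph{datum} is a tuple $\langle\{\delta_i\},\{m_i\},\zeta,h\rangle$ coded as
an element of $\N^\N$. It is \emph{correct} if there are metric spaces $X_i$ in
the model such that
\begin{itemize}
\item[-] $\delta_i$ names $\hat d_i$, and $m_i$ names an anti-Specker realizer
for $X_i$;
\item[-] $\zeta$ names a sequence $z$ from $\prod_iX_i\cup\{\star\}$, and $h$
names an avoidance function $H$ for $z$.
\end{itemize}
\end{defi}
Whether $z_n=\star$ can be read off from a single value of $\zeta$.

\begin{lemma}\label{lem.bound}
Every correct datum has a neighborhood in which all correct data satisfy
$z_n=\star$ beyond one common bound.
\end{lemma}
\begin{proof}
Otherwise there are correct data $D^j$ converging to a correct datum
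$D^\infty$, and numbers $n_j\geq j$, with $z^j_{n_j}\neq\star$. Choose spaces
$X^j_i$ witnessing correctness, and write $z^j_{n_j}=(w_{i,j})_{i\in\N}$. After
passing to a subsequence, we may assume that the countably many sequences
$\{\rho_i^j(\sigma)\}_j$ all converge. Then Subsection \ref{sub.one} applies to
each factor. It gives functions $r_i$ and points $x_i\in X_i^\infty$ as in Lemma
\ref{lem.cluster}.

Let $N=H^\infty(x_0,x_1,\dots)$, and let $R_i$ be the set of points in
$X_i^\infty$ having a name $a$ with $r_i(a)<2^{-N}$. Every clopen neighborhood of
$x_i$ meets $R_i$. We first find a point of $\prod_iR_i$ where $H^\infty$ has the
value $N$.

Pick $e_i\in R_i$. The points $(x_0,\dots,x_{l-1},e_l,e_{l+1},\dots)$ have names
converging to a name of $(x_0,x_1,\dots)$. So $H^\infty$ takes the value $N$ at
one of them. Now replace $x_0,\dots,x_{l-1}$ one at a time. With the other
coordinates fixed, the choices of the $i$-th coordinate that preserve the value
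$N$ form a clopen neighborhood of $x_i$. So we may move this coordinate into
$R_i$.

We have obtained names $a_i$ with $r_i(a_i)<2^{-N}$ and
$H^\infty(a_0,a_1,\dots)=N$. Let $a_{i,j}\to a_i$ be as in Lemma \ref{lem.lift},
and let $y^j\in\prod_iX^j_i$ be named by $(a_{i,j})_{i\in\N}$. Since
$h^j\to h^\infty$, we have $H^j(y^j)=N$ for large $j$. For large $j$ we also have
$n_j\geq N$, and $d^j_i(a_{i,j},w_{i,j})<2^{-N}$ for all $i\leq N$. The remaining
coordinates contribute at most $2^{-N-1}$ to the product metric. Thus
$d^j(y^j,z^j_{n_j})<2^{-N}$, although $H^j$ is an avoidance function for $z^j$.
\end{proof}

By Lemma \ref{lem.bound}, the least $N$ with $z_n=\star$ for all $n\geq N$ exists
for every correct datum, and it is locally constant on the set of correct data.
So this function has a name. It depends only on $z$, and by currying we obtain:

\begin{thm}\label{thm.tych}
There is a $t\in\N^\N$ with the following property. Let $\{X_i\}_{i\in\N}$ be any
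metric spaces in the model, let $\delta_i$ name $\hat d_i$, and let $m_i$ name an
anti-Specker realizer for $X_i$. Then
$t\bullet\langle\{\delta_i\},\{m_i\}\rangle$ names an anti-Specker realizer for
$\prod_iX_i$, and this realizer is independent of the $\delta_i$ and $m_i$.

Thus the extensional model over $K_2$ realizes that countable products of
anti-Specker spaces are anti-Specker. In particular it realizes every instance
of $\AS_\times$.
\end{thm}

\section{The Riemann Permutation Theorem and partially Cauchy
sequences}\label{sec.rpt}
\subsection{The equivalence}
We argue constructively in this subsection.

\begin{thm}\label{thm.equiv}
Given countable choice, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\RPT$.
\item $\RPT$ for series of rationals.
\item Every increasing, partially Cauchy sequence of rationals is Cauchy.
\item Every partially Cauchy sequence in a metric space is Cauchy.
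\item $\PC$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(v)$\Rightarrow$(iii)
are trivial.

(ii)$\Rightarrow$(iii). Let $\{a_n\}$ be increasing and partially Cauchy. Put
\[
x_{2i}=a_{i+1}-a_i,\qquad x_{2i+1}=-x_{2i},
\]
and let $p$ be a permutation of $\N$. Let $\mu(l)$ be the least $m$ such that all
numbers below $2l$ occur among $p(0),\dots,p(m-1)$. Choose $f(l)\geq l$ with
$p(k)<2f(l)$ for all $k<\mu(l+1)$.

Suppose $\mu(l)\leq m<\mu(l+1)$, and consider $\sum_{k<m}x_{p(k)}$. The pairs
$x_{2i},x_{2i+1}$ with $i<l$ cancel, and those with $i\geq f(l)$ do not occur.
Each remaining pair contributes at most $a_{i+1}-a_i$ in absolute value. So
\[
\Big|\sum_{k<m}x_{p(k)}\Big|\leq a_{f(l)}-a_l,
\]
which tends to $0$. Thus every rearrangement converges. By (ii), $\sum|x_k|$
converges, so $\{a_n\}$ is Cauchy.

(iii)$\Rightarrow$(iv). First, (iii) extends to increasing sequences $\{a_n\}$ of
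reals: apply it to rationals $q_n$ chosen with $a_n-2^{-n}<q_n<a_n-2^{-n-1}$.

Now let $\{x_n\}$ be partially Cauchy in a metric space, and put
$\Delta_{N,k}=\diam\{x_N,\dots,x_{N+k}\}$. This is increasing in $k$, and
\[
\Delta_{N,f(k)}-\Delta_{N,k}\leq2\diam\{x_{N+k},\dots,x_{N+f(k)}\}.
\]
So it is partially Cauchy in $k$, and it converges to a real $\Delta_N$. Let
$\epsilon>0$. For each $N$, either $\Delta_N<\epsilon$, or
$\Delta_{N,k}>\epsilon/2$ for some $k$. Countable choice gives an $f\geq id$ such
that, for each $N$,
\[
\Delta_N<\epsilon\quad\text{or}\quad\diam\{x_N,\dots,x_{f(N)}\}>\epsilon/2.
\]
The second alternative fails for large $N$. Hence $\{x_n\}$ is Cauchy.

(iv)$\Rightarrow$(i). Assume that all rearrangements of $\sum x_k$ converge. It
suffices to show that the sums $\sum_{k<n}|x_k|$ are partially Cauchy. Given
$f\geq id$, choose $0=n_0<n_1<\cdots$ with $f(n)<n_{j+1}$ whenever $n<n_j$. Each
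interval $[n,f(n)]$ lies within two consecutive blocks $[n_j,n_{j+1})$. So we
need only show that the sum of $|x_k|$ over the $j$-th block tends to $0$.

Choose signs $e_k=\pm1$ with $e_kx_k>|x_k|-2^{-k}$. Rearrange each block so that
the indices with $e_k=1$ come first. The resulting series converges, so the sums
$s_j^+$ and $s_j^-$ of the $x_k$ over the two parts of the $j$-th block tend to
$0$. The sum of $|x_k|$ over the block is at most $|s_j^+|+|s_j^-|+2^{1-n_j}$.
\end{proof}

\begin{rem}
Sorting blocks by sign is the device used in \cite{BBDS,LD}, and
(iv)$\Rightarrow$(i) is a variant of Diener's implication \cite{Diener}
mentioned in the introduction. The new part is the converse. It shows that the
two non-realizability theorems of \cite{Normann} follow from each other.
\end{rem}

\subsection{Kleene's first model}
The refutation of $\PC$ in \cite{Normann} shows that a modulus of Cauchyness
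cannot be computed from a given modulus in such a way that the result depends
only on the sequence. We will see that over $K_1$ this can be done.

Call $e$ a \emph{code} for an increasing recursive sequence $a=\{a_n\}$ of
rationals if $e$ is a pair of an index for $a$ and an index for a realizer $F$
of the fact that $a$ is partially Cauchy. Given $k$ and an index for a total
$f\geq id$, the realizer $F$ computes an $N$ with $a_{f(n)}-a_n<2^{-k}$ for all
$n\geq N$. The first step is a familiar use of the recursion theorem, of the
kind that proves BD-$\N$ in recursive mathematics.

\begin{lemma}\label{lem.rec}
There is a partial recursive $\psi$ such that, if $e$ is a code for $a$, then
$\psi(e,k)$ is defined and $a_m-a_{\psi(e,k)}<2^{-k}$ for all $m$.
\end{lemma}
\begin{proof}
By the recursion theorem we define $f$, uniformly in $e$ and $k$, from its own
index. On input $n$, run $F$ on $k$ and this index for $n$ steps. If the
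computation halts after $t\leq n$ steps with output $N$, and $n=\max\{t,N\}$,
search for an $m\geq n$ with $a_m-a_n\geq2^{-k}$ and let $f(n)=m$. In all other
cases let $f(n)=n$.

The computation of $F$ must halt, since otherwise $f=id$ is a legitimate
argument. Let $\psi(e,k)=\max\{t,N\}$. If the search succeeded, $f$ would be
total and would contradict the choice of $N$. So the search fails, as required.
\end{proof}

\begin{thm}\label{thm.K1}
The extensional model over $K_1$ realizes $\PC$ and $\RPT$.
\end{thm}
\begin{proof}
By Theorem \ref{thm.equiv} it suffices to realize (iii). So from a code $e$ for
$a$, and from $k$, we must compute an $N$ that depends only on $a$ and $k$ and
satisfies $a_m-a_N\leq2^{1-k}$ for all $m$.

Fix $k$. For every number $e$, whether a code or not, try to compute
$n=\psi(e,k+e+1)$ and the terms $0,\dots,n$ of the sequence that $e$ purports to
describe. List effectively, without repetitions, the numbers $e_0,e_1,\dots$ for
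which this succeeds. Let $\sigma_j$ be the finite sequence obtained from $e_j$,
let $c_j$ be its last term, and let $\eta_j=2^{-(k+e_j+1)}$. Then
$\sum_j\eta_j\leq2^{-k}$.

For $q\in\Q$, say that $j$ \emph{rejects} $(a,q)$ if $\sigma_j\sqsubseteq a$ and
\[
c_j>q+\sum\{\eta_i\mid i<j,\ \sigma_i\sqsubseteq a\}.
\]
Say that $(a,q)$ is \emph{rejected} if some $j$ rejects it. This depends only on
$a$, $q$ and $k$, and it implies that some term of $a$ exceeds $q$.

Let $e$ be a code for $a$. Then $e=e_j$ for a $j$ that we can find,
$\sigma_j\sqsubseteq a$, and all terms of $a$ are below $c_j+\eta_j$. If no
$i\leq j$ rejects $(a,q)$, then all terms of $a$ are below
\[
q+\sum\{\eta_i\mid i\leq j,\ \sigma_i\sqsubseteq a\}.
\]
In that case no later number rejects $(a,q)$ either, and all terms are below
$q+2^{-k}$. So rejection is decidable from any code for $a$.

Let $N$ be least such that $(a,a_N+2^{-k})$ is not rejected. It exists because
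$a$ is Cauchy by Lemma \ref{lem.rec}. It is computable from $e$ and $k$, it
depends only on $a$ and $k$, and all terms of $a$ are below $a_N+2^{1-k}$.
\end{proof}

\section{Deriving the closure under products}\label{sec.bar}
\subsection{Complete separable spaces}
Here again we argue constructively. A space is \emph{separable} if it has a
dense sequence.

\begin{thm}\label{thm.bar}
Assume countable choice and \textup{BI}$_\N$. If the spaces $X_i$, $i\in\N$, are
complete, separable and anti-Specker, then $\prod_iX_i$ is anti-Specker.
\end{thm}
\begin{proof}
Let $z$ avoid all points of the product, and let $E=\{n\mid z_n\neq\star\}$. For
$n\in E$ write $z_n=(z_{n,i})_i$. Let $\{q_{i,k}\}_k$ be dense in $X_i$, and let
$l\mapsto i(l)$ take every value infinitely often. By countable choice there are
decidable sets $D_{l,k}\subseteq E$ such that, for $n\in E$ and $i=i(l)$,
\[
d_i(z_{n,i},q_{i,k})<2^{-l}\ \Rightarrow\ n\in D_{l,k}\ \Rightarrow\
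d_i(z_{n,i},q_{i,k})<2^{1-l}.
\]
For a finite sequence $s$ let $E_s=E\cap\bigcap_{l<lh(s)}D_{l,s(l)}$. Let $P$ be
the set of $s$ for which $E_s$ is bounded. It is monotone. We show that $P$ is an
inductive bar. Then BI$_\N$ gives that $E$ is bounded, as required.

\emph{$P$ is inductive.} Let $l=lh(s)$ and $i=i(l)$, and assume that every
$E_{sk}$ is bounded. Put $w_n=z_{n,i}$ for $n\in E_s$, and $w_n=\star$ otherwise.
Given $x\in X_i$, choose $k$ with $d_i(x,q_{i,k})<2^{-l-1}$. If $n\in E_s$ is
beyond a bound for $E_{sk}$, then $n\notin D_{l,k}$, so $d_i(x,w_n)\geq2^{-l-1}$.
Thus $w$ avoids all points of $X_i$, and $E_s$ is bounded.

\emph{$P$ is a bar.} Let $\alpha\in\N^\N$ and write $p_l=q_{i(l),\alpha(l)}$. Let
$l^+$ be the least number above $l$ with $i(l^+)=i(l)$. By countable choice we
mark each $l$ as good or bad, so that $d(p_l,p_{l^+})<2^{3-l}$ if $l$ is good,
and $d(p_l,p_{l^+})>2^{2-l}$ if $l$ is bad. If $l$ is bad, then
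$E_{\bar\alpha(l^++1)}$ is empty by the triangle inequality.

For each $i$, follow the points $p_l$ with $i(l)=i$, and keep the sequence
constant from the first bad such $l$ on. This is a Cauchy sequence. Its limit
$x_i$ satisfies $d_i(p_l,x_i)\leq2^{4-l}$ whenever $i(l)=i$ and no number below
$l$ is bad.

Let $N$ witness that $z$ avoids $x=(x_i)_i$. For $i\leq N$ choose $l_i\geq N+5$
with $i(l_i)=i$, and let $L$ exceed all the $l_i$. If some $l<L$ is bad, we are
done. Otherwise every $n\in E_{\bar\alpha(L)}$ satisfies
\[
d_i(z_{n,i},x_i)<2^{1-l_i}+2^{4-l_i}<2^{-N}\qquad\text{for }i\leq N.
\]
Then $d(z_n,x)<2^{-N}$, so $n<N$. Hence $\bar\alpha(L)\in P$.
\end{proof}

\subsection{Two subspaces of the Cantor space}
The rest of this section shows that completeness is needed. We give $2^\N$ the
metric $d(a,b)=2^{-k}$, where $k$ is the first place at which $a$ and $b$ differ.

\begin{defi}
Let $z$ be a sequence from $2^\N\cup\{\star\}$. For $e\in\{0,1\}$, let
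\[
X_e(z)=\{a\in2^\N\mid a\text{ is eventually equal to }e,\text{ or }z
\text{ avoids }a\}.
\]
\end{defi}
These spaces are separable and totally bounded. Consider the statement:
\begin{itemize}
\item[$(\dagger)$] If $z$ has at most one term different from $\star$, and
$X_0(z)$ and $X_1(z)$ are anti-Specker, then $z$ is eventually $\star$.
\end{itemize}

\begin{lemma}\label{lem.dagger}
$\AS_\times$ constructively implies $(\dagger)$.
\end{lemma}
\begin{proof}
If $z_n\neq\star$, then $z$ avoids everything, so $z_n\in X_0(z)\cap X_1(z)$.
Replacing each such $z_n$ by $(z_n,z_n)$, we get a sequence $z'$ from
$(X_0(z)\times X_1(z))\cup\{\star\}$.

Let $(a,b)$ be in the product. If $z$ avoids $a$ or $b$, then $z'$ avoids
$(a,b)$. In the remaining case $a$ is eventually $0$ and $b$ is eventually $1$.
Then $(a,b)$ is bounded away from the diagonal, and again $z'$ avoids it. By
$\AS_\times$, the sequence $z'$ is eventually $\star$.
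\end{proof}

\subsection{A sheaf model}
We construct a model in which $(\dagger)$ fails. The use of a generic sequence
with few terms different from $\star$ goes back to \cite{LD}. Obtaining UC from
a site closed under products with $2^\N$ is also a known method, see
\cite{Fourman,HM,EX}. The new ingredient is the base space.

Let $Z=2^\N$, and let $I$ be the set of finite binary sequences. A set
$A\subseteq I$ is \emph{dense above $\sigma$} if every extension of $\sigma$ has
an extension in $A$. It is \emph{nowhere dense} if it is dense above no $\sigma$.
The nowhere dense sets form an ideal containing the finite sets. A set that is
dense above $\sigma$ remains so when a nowhere dense set is removed.

\begin{defi}
Let $T=Z\cup I$. The points of $I$ are isolated. The basic neighborhoods of
$t\in Z$ are the sets
\[
\{t'\in T\mid\sigma\sqsubseteq t'\}\setminus B,
\]
where $\sigma\sqsubseteq t$ and $B\subseteq I$ is nowhere dense.
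\end{defi}

These sets are clopen. So $T$ is a $\sigma$-compact, zero-dimensional Hausdorff
space, in which $Z$ is closed and has its usual topology. Nowhere dense subsets
of $I$ are clopen in $T$. If $A$ is dense above $\sigma$, then the closure of $A$
contains every $t\in Z$ extending $\sigma$.

\begin{defi}
A \emph{stage} is a closed subspace $S$ of $T\times2^\N$, with its projection
$\pi:S\to T$. Morphisms of stages are continuous maps commuting with $\pi$, and
covers are partitions into clopen sets. We let $\E$ be the topos of sheaves on
this site.
\end{defi}

Write $S_Z=\pi^{-1}(Z)$, and $S_\sigma=\pi^{-1}(\{\sigma\})$ for $\sigma\in I$. All
these sets are compact and metrizable, and each $S_\sigma$ is clopen in $S$.
Closed subsets of stages are stages. Both $T$ and $S\times2^\N$ are stages up to
isomorphism. Since $2^\N$ is compact, $\pi$ is a closed map. This gives:
\begin{itemize}
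\item[(N)] If $C\subseteq S$ is closed and disjoint from $S_Z$, then $\pi(C)$ is
nowhere dense.
\end{itemize}

We use the ordinary forcing relation for sheaves \cite{MM}. Stages are
Lindel\"of and zero-dimensional, so every open cover is refined by a clopen
partition. We therefore have the following rules.
\begin{itemize}
\item[-] $S\Vdash\varphi$ if every point of $S$ has a clopen neighborhood forcing
$\varphi$.
\item[-] If $S\Vdash\exists x\,\varphi(x)$, there is a witness defined on all of
$S$, since witnesses on the parts of a partition can be glued.
\item[-] The elements of $\N$, $\N^\N$ and $2^\N$ at stage $S$ are the continuous
maps from $S$ to these spaces. A universal number quantifier need only be
checked on constants.
\end{itemize}

\begin{lemma}\label{lem.basic}
\textup{DC}, \textup{MP} and \textup{UC} hold in $\E$.
\end{lemma}
\begin{proof}
For DC, use the second rule repeatedly at the same stage.

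For MP, let $S\Vdash\neg\neg\exists n(\alpha(n)=0)$. Every point of $S$ is itself
a stage, so at every point $\alpha$ has a zero. Thus $S$ is covered by the clopen
sets on which $\alpha(n)=0$, for $n\in\N$.

The object $2^\N$ is represented by $T\times2^\N$. So a function $2^\N\to\N$ at
stage $S$ is a continuous map $F:S\times2^\N\to\N$. By compactness of $2^\N$,
every point of $S$ has a clopen neighborhood on which $F$ depends on only
finitely many values of its second argument. This proves UC.
\end{proof}

\begin{lemma}\label{lem.bi}\hfill
\begin{enumerate}[label=\textup{\alph*)}]
\item \textup{BI}$_\N$, and hence \textup{FAN}, holds in $\E$.
\item For every sheaf $A$, the following holds in $\E$: an inductive set of
finite sequences from $A$ that contains a decidable bar contains the empty
sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts, let $S$ force that $P$ is a bar of the relevant kind and that
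$Q\supseteq P$ is inductive. Assume that $S$ does not force
$\langle\rangle\in Q$.

a) For a finite sequence $s$ of numbers, let $F_s$ be the closed set of points
with no clopen neighborhood forcing $s\in Q$. Define $G_s$ in the same way from
$P$. Then $F_s\subseteq G_s$, and $G_s$ decreases as $s$ is extended. Since $Q$ is
inductive, a clopen set that meets $F_s$ meets some $F_{sk}$.

If some $F_s$ meets some $S_\sigma$, let $K=S_\sigma$ and start from this $s$.
Otherwise all $F_s$ lie in $S_Z$, and we let $K=S_Z$ and start from
$\langle\rangle$. In both cases we find an $\alpha\in\N^\N$ such that
$F_{\bar\alpha(n)}$ meets $K$ for all large $n$. As $K$ is compact, some point
lies in all $G_{\bar\alpha(n)}$. This is impossible, since $S$ forces that the
constant $\alpha$ has an initial segment in $P$.

b) We construct stages $S\leftarrow S_0\leftarrow S_1\leftarrow\cdots$ and
elements $a_n\in A(S_{n+1})$. With $s_n=\langle a_0,\dots,a_{n-1}\rangle$
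restricted to $S_n$, we require:
\begin{itemize}
\item[-] $S_n$ does not force $s_n\in Q$, so in particular $S_n\neq\emptyset$;
\item[-] $S_n$ forces $s_n\notin P$;
\item[-] $S_n$ either has a point over $Z$ or lies over a single point of $I$.
\end{itemize}
A stage with the first property has a clopen part with all three. First discard
the clopen part where $s_n\in P$. If no point over $Z$ remains, the rest is
partitioned by its fibres over $I$, and one of these still has the first
property. Given $S_n$, the inductiveness of $Q$ yields a stage mapping to $S_n$,
and an element $a_n$ at that stage, such that $s_na_n\in Q$ is not forced. So the
construction can be continued.

Either all the compact sets $(S_n)_Z$ are nonempty, or the $S_n$ themselves are
compact from some point on. In both cases there are points $y_n\in S_n$ with
$y_{n+1}$ mapped to $y_n$. The one-point stage $\{y_0\}$ then maps compatibly to
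all $S_n$. At this stage the $a_n$ form an element of $A^\N$ with no initial
segment in $P$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.rptE}
$\RPT$ holds in $\E$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.basic} it suffices to verify (iii) of Theorem
\ref{thm.equiv}. An increasing sequence of rationals at stage $S$ is an
increasing sequence of locally constant functions $a_n:S\to\Q$. If it is forced
to be partially Cauchy, then:
\begin{itemize}
\item[(H)] For every $f\geq id$ and $\epsilon>0$, each point of $S$ has a
neighborhood on which $a_{f(n)}-a_n<\epsilon$ for all $n$ beyond some fixed
number.
\end{itemize}
In particular $a(y)=\lim_na_n(y)$ is finite for each $y\in S$.

It suffices to show that $a$ is upper semicontinuous. For then, given $y$ and
$\epsilon$, we choose $N$ with $a_N(y)>a(y)-\epsilon$, and a clopen neighborhood
of $y$ on which $a_N$ is constant and $a<a(y)+\epsilon$. This neighborhood
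forces $a_m-a_N<2\epsilon$ for all $m$.

First let $K$ be $S_Z$ or some $S_\sigma$. Suppose that $y\in K$ is in the closure
of $\{y'\in K\mid a(y')>a(y)+\epsilon\}$. Choose $y_n\to y$ in this set with
$a_n(y_n)=a_n(y)$, and choose $f(n)\geq n$ with $a_{f(n)}(y_n)>a(y)+\epsilon$.
This contradicts (H). So the restriction of $a$ to $K$ is upper semicontinuous.
As the $S_\sigma$ are open, only the points $y\in S_Z$ remain.

Given such a $y$ and $\epsilon>0$, put $\theta=a(y)+\epsilon$. After replacing $S$
by a clopen neighborhood of $y$, we may assume that $a<\theta$ on $S_Z$. Let
\[
A=\pi\{y'\mid a(y')>\theta+\epsilon\}\subseteq I.
\]
If $A$ is nowhere dense, then $a\leq\theta+\epsilon$ on the neighborhood
$S\setminus\pi^{-1}(A)$ of $y$, and we are done. So assume that $A$ is dense above
$\sigma$.

By (N), each set $\pi\{y'\mid a_n(y')\geq\theta\}$ is nowhere dense. Let
$\{\tau_n\}$ list every extension of $\sigma$ infinitely often. We can choose
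points $y_n$ and numbers $f(n)\geq n$ with
\[
\tau_n\sqsubseteq\pi(y_n)\in I,\qquad a_n(y_n)<\theta,\qquad
a_{f(n)}(y_n)>\theta+\epsilon.
\]
By (H) and the compactness of $S_Z$, there are an $N$ and an open
$U\supseteq S_Z$ on which $a_{f(n)}-a_n<\epsilon$ for all $n\geq N$. Then
$\pi(S\setminus U)$ contains $\pi(y_n)$ for all $n\geq N$, so it is dense above
$\sigma$. This contradicts (N).
\end{proof}

We come to the counterexample. Enumerate $I$ without repetitions as
$\{\sigma_n\}_{n\in\N}$, and define continuous maps $z_n$ on $T$ by
\[
z_n(t)=\begin{cases}
\sigma_n000\cdots&\text{if }t=\sigma_n,\\
\star&\text{otherwise.}
\end{cases}
\]
Then $z$ is a sequence in $\E$ with at most one term different from $\star$. It
is not forced to be eventually $\star$, because every neighborhood of a point in
$Z$ contains infinitely many $\sigma_n$.

\begin{lemma}\label{lem.AS}
$X_0(z)$ and $X_1(z)$ are anti-Specker in $\E$.
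\end{lemma}
\begin{proof}
Let $S$ force that $w$ avoids all points of $X_e(z)$, where the
$w_n:S\to2^\N\cup\{\star\}$ are continuous.

Let $K$ be $S_Z$ or some $S_\sigma$. The compact stage $K\times2^\N$ forces that
$z$ is eventually $\star$. So it forces that its second projection is an element
of $X_e(z)$, and thus that $w$ avoids this element. By compactness there is an
$N$ such that
\[
d(a,w_n(y))\geq2^{-N}\qquad\text{for all }y\in K,\ a\in2^\N,\ n\geq N.
\]
If $w_n(y)$ were different from $\star$, we could take $a=w_n(y)$. Hence
$w_n=\star$ on $K$ for $n\geq N$.

This deals with the points over $I$. It also gives an $N_0$ such that $w_n=\star$
on $S_Z$ for $n\geq N_0$. For $N\geq N_0$ put
\[
W_N=\{(y,w_n(y))\mid y\in S,\ n\geq N,\ w_n(y)\neq\star\}\subseteq S\times2^\N,
\]
and let $A_N\subseteq I$ be the image of $W_N$ in $T$. If $A_{N_0}$ is nowhere
dense, then $S\setminus\pi^{-1}(A_{N_0})$ is a clopen neighborhood of $S_Z$
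forcing that $w$ is eventually $\star$, and we are done.

So assume that $A_{N_0}$ is dense above $\sigma$. By (N), each
$A_N\setminus A_{N+1}$ is nowhere dense, so every $A_N$ is dense above $\sigma$.
Let $t=\sigma eee\cdots\in Z$. The projection $S\times2^\N\to T$ is closed, so the
closure of each $W_N$ has a point over $t$. The fibre over $t$ is compact and the
$W_N$ decrease. Hence some $(y,b)$ with $\pi(y)=t$ lies in the closure of every
$W_N$.

The constant $b$ is forced to belong to $X_e(z)$ near $y$. Indeed, if $b=t$, then
$b$ is eventually equal to $e$. If $b\neq t$, choose $\tau\sqsubseteq t$ with
$\tau\not\sqsubseteq b$. Over the extensions of $\tau$, each $z_n$ either is
$\star$ or begins with $\tau$, so $z$ avoids $b$ there.

Therefore $w$ avoids $b$ near $y$. That is, there are a neighborhood $U$ of $y$
and an $N\geq N_0$ such that $d(b,w_n(y'))\geq2^{-N}$ for all $y'\in U$ and
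$n\geq N$. Then $(y,b)$ is not in the closure of $W_N$, a contradiction.
\end{proof}

\subsection{Adding the axiom of choice}
To obtain AC we read formulas in $\E$ the way they are read in the extensional
model, with sheaves in place of named sets. The finite types keep their
interpretation. An equation is interpreted by its truth value, the connectives
by products, sums and exponentials, and the quantifiers by dependent products
and sums. A sentence is \emph{$\E$-realized} if its interpretation has a global
element. As in any locally cartesian closed category with finite sums and
natural numbers, all theorems of $\EHA+\textup{AC}+\textup{DC}$ are
$\E$-realized.

A formula built from equations by $\wedge$, $\to$ and $\forall$ has at most one
realizer, and it has one exactly when it holds in $\E$. If $\varphi$ is such a
formula and there is, internally, a least $n$ with $\varphi(n)$, then this $n$
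provides a realizer of $\exists n\,\varphi(n)$ by unique choice.

\begin{lemma}\label{lem.CH}
\textup{MP}, \textup{UC}, \textup{FAN}, \textup{BR} and \textup{BI}$_A$ for all
finite types $A$ are $\E$-realized, while $(\dagger)$ is not.
\end{lemma}
\begin{proof}
We argue inside $\E$. By Lemma \ref{lem.basic}, MP is realized by the least
witness. Likewise UC is realized by the least modulus of uniform continuity,
which can be computed from any modulus. FAN follows from AC and UC.

Let $Y:A^\N\to\N$ and $\alpha\in A^\N$. For $b\in2^\N$, let $\alpha_b$ agree with
$\alpha$ before the first $1$ in $b$, and be zero from there on. By UC for
$b\mapsto Y(\alpha_b)$, we have $Y(\hat s)=Y(\alpha)<lh(s)$ for all sufficiently
long $s\sqsubseteq\alpha$. So the decidable condition $Y(\hat s)<lh(s)$ is a bar
above every finite sequence.

Let $sa\prec s$ whenever $Y(\hat s)\geq lh(s)$. By Lemma \ref{lem.bi} b), the
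relation $\prec$ satisfies well-founded induction. We may therefore define
functions by recursion on $\prec$, with values in any family of sheaves. This
gives the bar recursors.

It also realizes BI$_A$. A realizer of the fact that $P$ is a bar consists of a
functional $Y$ and realizers of $\bar\alpha(Y(\alpha))\in P$ for all $\alpha$. If
$Y(\hat s)<lh(s)$, monotonicity yields a realizer of $s\in P$, and so of
$s\in Q$. Otherwise we apply the realizer of inductiveness to the realizers of
$sa\in Q$ given by the recursion.

Finally, let $z$ be as in Lemma \ref{lem.AS}. The formula $a\in X_e(z)$ is a
disjunction of two formulas $\exists N\,\varphi$, with $\varphi$ as above. So,
internally, it has a realizer exactly when it holds. Thus, if it is realized
that $w$ avoids all points of $X_e(z)$, then this also holds in $\E$. By Lemma
\ref{lem.AS}, $w$ is eventually $\star$, and the least bound is a realizer of
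this fact. Hence all hypotheses of $(\dagger)$ are realized for $z$. The
conclusion is not, since it does not hold in $\E$.
\end{proof}

Lemmas \ref{lem.dagger}--\ref{lem.CH} together prove the following.

\begin{thm}\label{thm.neg}
Neither of the theories below proves $\AS_\times$, even for separable, totally
bounded subspaces of $2^\N$.
\begin{enumerate}[label=\textup{\alph*)}]
\item $\EHA$ with \textup{AC}, \textup{DC}, \textup{MP}, \textup{UC},
\textup{FAN}, and bar induction and bar recursion at all finite types.
\item Intuitionistic higher order arithmetic with \textup{DC}, \textup{MP},
\textup{UC}, \textup{FAN}, \textup{BI}$_\N$ and $\RPT$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor.indep}
Over $\EHA+\textup{DC}+\textup{FAN}+\textup{BI}_\N$, the statements $\RPT$ and
$\PC$ are equivalent, they do not imply $\AS_\times$, and $\AS_\times$ does not
imply them.
\end{cor}
\begin{proof}
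The first two assertions follow from Theorems \ref{thm.equiv} and
\ref{thm.neg} b). The last one follows from Theorems \ref{thm.tych} and
\ref{thm.normann}.
\end{proof}

\section{Conclusion}\label{sec.concl}
In the presence of countable choice, the three consequences of BD-$\N$ studied
in \cite{LD,Normann} reduce to two independent ones. By \cite{Lubarsky,LD}, even
their conjunction is strictly weaker than BD-$\N$. The Riemann Permutation
Theorem also distinguishes Kleene's two models: it is extensionally realized
over the first and not over the second.

The answer to Normann's question depends on completeness. For complete
separable spaces, bar induction proves the closure under countable products. For
general spaces this closure still holds in the extensional model over $K_2$, but
the usual principles valid in that model do not prove it, even for two factors.

Two points are left open. The realizer of Theorem \ref{thm.tych} is obtained
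from a continuity argument, and we have not shown that it can be chosen
computable, as it can in the case treated in \cite{Normann}. We also do not know
if the fan theorem can replace bar induction in Theorem \ref{thm.bar}.

\end{document}
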